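\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tB}{\tilde{\mathcal{B}}}
\newcommand{\s}{\sigma}
\newcommand{\src}{\mathsf{s}}
\newcommand{\tgt}{\mathsf{t}}
\DeclareMathOperator{\ind}{ind}

\title{Transverse constraints preserve the sc-Fredholm property}
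\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, after a shift by one level, every sc-Fredholm section over a tame $M$-polyfold remains sc-Fredholm over the locus where a finite dimensional sc-smooth constraint holds transversely. This removes two hypotheses from a theorem of Filippenko: tameness of the section, and compatibility of the constraint with the section. We show that the level shift cannot be avoided in general, and that it is unnecessary for constraints that are $C^1$ and transverse on level $0$. The theorem extends to constraints and fiber products over orbifolds with boundary and corners.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the polyfold theory of Hofer, Wysocki, and Zehnder \cite{HWZ}, a compactified moduli space is presented as the zero set of a sc-Fredholm section and is regularized by perturbing that section. Many moduli spaces are cut out of others by finitely many equations: a marked point must lie on a submanifold, two curves must meet, or the domain must lie in a given part of Deligne--Mumford space. To regularize such a space while keeping the equations exactly satisfied, one needs to know that they define a polyfold and that the section is still sc-Fredholm over it.

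Filippenko \cite[Thm.~5.10]{Fil} proved this under two hypotheses in addition to transversality. The section must be \emph{tame}, and the constraint must be \emph{compatible} with the coordinates that exhibit the sc-Fredholm property. The resulting polyfold is some neighborhood of the smooth points in level $1$ of the constraint set. To our knowledge this is the most general result of its kind so far. Here we remove both hypotheses, identify the constrained polyfold explicitly, show that the loss of one level is optimal, and allow corners and isotropy in the target.

The theorems are stated in Section~\ref{sub:results}. Section~\ref{sub:applications} describes their uses and some related work.

\subsection{Results and outline}\label{sub:results}

Our models are two facts about Banach manifolds. A Fredholm section restricted to a submanifold of codimension $n$ is Fredholm with index lowered by $n$, and a transverse preimage of a submanifold of codimension $n$ is such a submanifold.

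For an $M$-polyfold $\cB$ we write $\cB_m$ for the $m$-th level, $\cB_\infty$ for the smooth points, $\cB^m$ for the $m$-shift, $d_\cB$ for the degeneracy index, and $T^R_x\cB$ for the reduced tangent space, which is tangent to the corner stratum through $x$. Submanifolds of finite codimension are replaced by the \emph{slices} of \cite{Fil}, recalled in Definition~\ref{dfn:slice}. This notion refers to $\cB$ alone. The restriction theorem \cite[Thm.~5.8]{Fil} requires a slice to be adapted to the bundle and to the section as well. Our first result says that neither requirement is needed.

\begin{thm}\label{thm:restrict} {\bf (Restriction to an arbitrary slice)}
Let $\tB$ be a slice of a tame $M$-polyfold $\cB$.
\begin{itemize}
\item[(I)] Every tame strong bundle $\cE\to\cB$ restricts to a tame strong bundle over $\tB$.
\item[(II)] Every sc-Fredholm section $\s$ of $\cE$ restricts to a sc-Fredholm section $\tilde\s$ over $\tB$. If $\tB$ has codimension $n$ at $x\in\tB_\infty$, then $\ind_x(\tilde\s)=\ind_x(\s)-n$.
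\end{itemize}
\end{thm}

The main theorem follows. It uses the space $T^R_x\cB$ at all points of level $1$; we check in Section~\ref{sec:calculus} that this is well-defined.

\begin{thm}\label{thm:main} {\bf (Restriction to a transverse preimage)}
Let $\cB$ be a tame $M$-polyfold, let $Y$ be a finite dimensional manifold, let $N\subset Y$ be a submanifold of codimension $n$, both without boundary, and let $f:\cB\to Y$ be sc-smooth. Set
\[
\tB:=\{x\in f^{-1}(N)\cap\cB_1 \mid D_xf(T_x^R\cB)+T_{f(x)}N=T_{f(x)}Y\}.
\]
\begin{itemize}
\item[(I)] The set $\tB$ is open in $f^{-1}(N)\cap\cB_1$ and is a slice of $\cB^1$ of codimension $n$. It is a tame $M$-polyfold, and $d_{\tB}=d_\cB$ at all of its points.
\item[(II)] Let $\s$ be any sc-Fredholm section of any tame strong bundle $\cE\to\cB$. Then $\tilde\s:=\s|_{\tB}$ is a sc-Fredholm section of the tame strong bundle $\cE^1|_{\tB}$, and
\[
\ind_x(\tilde\s)=\ind_x(\s)-n\qquad\text{for all }x\in\tB_\infty .
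\]
\item[(III)] If $\s^{-1}(0)$ is compact, $N$ is closed in $Y$, and $\s^{-1}(0)\cap f^{-1}(N)\subset\tB$, then $\tilde\s^{-1}(0)$ is compact.
\end{itemize}
\end{thm}

\begin{rmk}
We compare this with \cite[Thm.~5.10]{Fil}.
\begin{enumerate}
\item If $f$ is transverse to $N$ at all smooth points, as assumed there, then $\tB$ contains $f^{-1}(N)\cap\cB_\infty$. It depends on no choices, and in particular not on $\cE$ or $\s$.
\item If $f$ is transverse to $N$ on all of level $1$, then $\tB=f^{-1}(N)\cap\cB_1$. Transversality at smooth points alone does not make this larger set a slice. For instance, on a sc-Hilbert space take $f(e)=\|e-e_*\|_0^2$ with $e_*\in E_1\setminus E_\infty$. Its zero set is nonempty and has no smooth point.
\item Every sc-Fredholm section turns out to be tame (Lemma~\ref{lem:normalize}), so $\tilde\s$ is tame. The intermediate notion of a \emph{slice of $\s$}, through which \cite{Fil} obtains the sc-Fredholm property, is neither used nor asserted here.
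\end{enumerate}
\end{rmk}

The literal analog of the classical statement would have no level shift. That analog is false, even for a submersion from a sc-Banach space to $\R$.

\begin{thm}\label{thm:shift} {\bf (The level shift is optimal)}
\begin{itemize}
\item[(I)] For every infinite dimensional sc-Banach space $\E$ there is a sc-smooth map $f:\R\times\E\to\R$, with $D_xf\neq0$ for all $x\in\R\times E_1$, that has the following property. No subset of $f^{-1}(0)$ containing all smooth zeros, with the topology of level $0$, is homeomorphic to an $M$-polyfold.
\item[(II)] In the setting of Theorem~\ref{thm:main}, suppose that every $x\in f^{-1}(N)$ lies in a tame chart, with retraction $r$, such that $f\circ r$ is $C^1$ on level $0$ and its restriction to the corner stratum through $x$ is transverse to $N$ at $x$. Then all of $f^{-1}(N)$ is a slice of $\cB$ of codimension $n$, so Theorem~\ref{thm:restrict} applies with no shift.
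\end{itemize}
\end{thm}

An extension to targets with corners and isotropy is suggested without proof in \cite[Rmk.~1.5]{Fil}. Let $Y$ be a manifold with corners. We call $f:\cB\to Y$ \emph{boundary regular} if, for every $x\in\cB_1$, the boundary coordinates of $Y$ that vanish at $f(x)$ pull back to functions which have nonzero differential at $x$ and whose zero sets near $x$ are distinct local faces of $\cB$. This holds for maps that are locally projections, and it is vacuous if $\partial Y=\emptyset$. The map $g$ below only has to be smooth up to the boundary in charts; it need not respect faces in any way.

\begin{thm}\label{thm:corners} {\bf (Constraints with boundary and corners)}
Let $\cB$ be a tame $M$-polyfold, let $g:N\to Y$ be a smooth map of finite dimensional manifolds with corners, and let $f:\cB\to Y$ be sc-smooth and boundary regular. Let $\cZ$ be the set of $(x,\nu)\in\cB_1\times N$ with $f(x)=g(\nu)=:y$ and
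\begin{equation}\label{eq:transverse}
D_xf(T^R_x\cB)+D_\nu g(T^R_\nu N)=T^R_yY .
\end{equation}
\begin{itemize}
\item[(I)] The set $\cZ$ is open in $\cB_1\times_YN$. It inherits from $\cB^1\times N$ the structure of a tame $M$-polyfold, with $d_\cZ(x,\nu)=d_\cB(x)+d_N(\nu)-d_Y(y)$.
\item[(II)] The $1$-shift of any sc-Fredholm section $\s$ of a tame strong bundle over $\cB$ pulls back to a sc-Fredholm section over $\cZ$. Its index at $(x,\nu)\in\cZ_\infty$ is $\ind_x(\s)+\dim N-\dim Y$.
\end{itemize}
\end{thm}

Here is the main idea. A sc-Fredholm section has a local extension $h$, called a filling, from the image of a retraction $r$ to its domain. Up to finitely many components and a change of coordinates, $h$ has the form $w-B(q,w)$. On each level, $B$ is a contraction in $w\in\W$, but it need only be continuous in the finite dimensional parameter $q$. If the constraint is solved in the form $q=q(w)$, then $B(q(w),w)$ has no reason to be a contraction. The compatibility hypothesis of \cite{Fil} avoids this by requiring that the constraint be solvable for directions in $\W$.

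We do not substitute the constraint into $h$. We keep the ambient space, and we realize a constraint set $\phi^{-1}(0)$ as the image of a new retraction on it. The pair $(h,\phi\circ r)$ is then a filling of the restricted section, with the same contraction $B$.

Section~\ref{sec:calculus} contains the necessary sc-calculus, and Section~\ref{sec:local} the construction of fillings. Theorems~\ref{thm:restrict}, \ref{thm:main}, and \ref{thm:shift} are proved in Section~\ref{sec:global}, which also treats general sub-$M$-polyfolds of constant finite codimension. Theorem~\ref{thm:corners} is proved in Section~\ref{sec:corners}. Section~\ref{sec:groupoids} adds isotropy and deduces the existence of fiber products.

\subsection{Applications and related work}\label{sub:applications}

\subsubsection{Constraints on the domain}
In the charts for the Cauchy--Riemann section described in \cite[Sec.~5.1]{Fil}, the space $\W$ consists of variations of the map. The gluing parameters and the complex structure of the domain belong to $q$. A nontrivial constraint that depends only on these therefore violates the compatibility condition in those charts. Our theorems apply to it wherever it is transverse. Transversality itself still has to be checked, since the forgetful map to Deligne--Mumford space need not be a submersion \cite{Sch}.

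\subsubsection{Evaluation maps and quotients}
For evaluation maps, which are the constraints used in \cite{FW}, only transversality has to be verified; the compatibility argument of \cite[Prop.~5.11]{Fil} is no longer needed. In his quotient theorem, Zhou \cite{Zho} assumes that the polyfold is infinite dimensional in order to choose slices over which the section stays sc-Fredholm. By Theorem~\ref{thm:restrict}, every slice has this property.

\subsubsection{Other approaches}
Fish and Hofer construct the $M$-polyfold underlying a fiber product when one of the maps has their submersion property \cite[Prop.~2.8]{FH2}. Schmaltz \cite{Sch} imposes constraints after perturbing, by making the pair consisting of the section and the constraint transverse. Treating such a pair as a single Fredholm map is classical. The point of this paper is that the pair is a filling in the sense of \cite{HWZ}. For fiber products of finite dimensional manifolds with corners, see Joyce \cite{Joy}.

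\section{Sc-calculus: tame retractions and a normal form}\label{sec:calculus}

We use the definitions of \cite{HWZ}. Partial quadrants have the form $[0,\infty)^s\times\E$, up to the order of the factors, and a finite dimensional one is called a \emph{quadrant}. We write $v_1,\dots,v_s$ for the boundary coordinates, $d(x)$ for the number of them that vanish at $x$, and $\E_x\subset\R^s\times\E$ for the common kernel of those that do. A sc-retraction $r:U\to U$ with image $\cO$ is \emph{tame} if $d\circ r=d$ and if, for every $x\in\cO_\infty$, the space $T_x\cO$ has a sc-complement contained in $\E_x$. The reduced tangent space is $T^R_x\cO=T_x\cO\cap\E_x$.

Besides the chain rule and the metrizability of $M$-polyfolds, we use the following standard results.
\begin{itemize}
\item[(F1)] A sc-smooth map $U\to\F$ is $C^k$ as a map $U_{m+k}\to F_m$ \cite[Prop.~1.7]{HWZ}. If $\F$ is finite dimensional, the map is thus $C^1$ on level $1$.
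\item[(F2)] The degeneracy index of an $M$-polyfold is invariant under sc-diffeomorphisms, and it equals $d$ in every tame chart. See \cite[Secs.~2.3, 2.4]{HWZ} or \cite[Sec.~2.2]{FH1}.
\item[(F3)] The zeros of a sc-Fredholm section $\s$ are smooth, and each has a neighborhood in $\s^{-1}(0)\subset\cB_0$ that is compact in $\cB_1$. See \cite[Sec.~3.1]{HWZ} or \cite[Thm.~3.12]{HWZ1}.
\end{itemize}

We adopt three conventions. First, suppose that a continuous map $r$ on an open set $V$ satisfies $r\circ r=r$ wherever the left side is defined. Then it restricts to a retraction of $V\cap r^{-1}(V)$. We therefore construct retractions only near a fixed point, and we shrink domains without comment.

Second, near a point $x$ we may regard the $v_i$ that do not vanish at $x$ as part of $\E$. Then $x\in\{0\}\times\E=\E_x$, and we say that the chart is \emph{adapted} to $x$.

Third, let $S$ be a subset of an $M$-polyfold $\cB$. A homeomorphism from an open subset of $S$ onto a sc-retract is an \emph{induced chart} if it extends locally to sc-smooth maps on open subsets of $\cB$, and its inverse is sc-smooth as a map into $\cB$. By the chain rule any two induced charts are compatible, and so are the bundle charts obtained by pulling back bundle charts of $\cB$ to them. All charts that we construct on subsets are induced.

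The next lemma shows that the second condition in the definition of a tame retraction follows from the first.

\begin{lem}\label{lem:tame}
Let $r:U\to U$ be a sc-retraction onto $\cO$ with $d\circ r=d$, and let $x\in\cO_1$. For $y$ near $x$ we have $v_i(r(y))=0$ if and only if $v_i(y)=0$. Moreover,
\[
\ker D_xr\subset\E_x\qquad\text{and}\qquad T^R_x\cO=D_xr(\E_x).
\]
In particular, $r$ is tame.
\end{lem}

\begin{proof}
Adapt the chart to $x$, write $r_i=v_i\circ r$, and let $V\subset U$ be a ball around $x$. Let $S_j\subset V$ be the set where $v_j$ is the only vanishing boundary coordinate. It is connected, and $r$ maps it into $\{d=1\}$. Hence there is a single index $\tau(j)$ such that $r_{\tau(j)}$ vanishes on $S_j$, and by continuity on $V\cap\{v_j=0\}$.

Fix $j$ and put $i=\tau(j)$. Points of $S_j$ near $x$ are mapped to fixed points of $r$ in $S_i$, so $\tau(i)=i$. Thus $r_i$ vanishes on $V\cap\{v_i=0\}$. Applying $r$ to points with $d=0$ that converge to $x$ on level $1$, we obtain fixed points $y\to x$ on level $1$ with $r_i(y)=v_i(y)>0$. On the segment in the $v_i$-direction from $y$ to $\{v_i=0\}$, the mean value theorem gives a point where $\partial r_i/\partial v_i=1$. By (F1), $\partial r_i/\partial v_i(x)=1$. Since $r_i$ vanishes on $V\cap\{v_j=0\}$, this forces $j=i$.

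So each $r_i$ vanishes on $V\cap\{v_i=0\}$, and nowhere else in $V$ because $d\circ r=d$. It also follows that $v_i\circ D_xr=v_i$ for all $i$, which gives the two displayed statements. If $x$ is smooth, then $\ker D_xr$ is the required sc-complement of $T_x\cO$.
\end{proof}

Consider two tame charts adapted to a point $x\in\cB_1$. The transition map, precomposed with the retraction, preserves $d$ by (F2). It therefore maps the corner $\{0\}\times\E$ into the corner of the other chart. By Lemma~\ref{lem:tame}, the space $T^R_x\cB$ is independent of the chart. The connectedness argument above shows in the same way that the transition map and its inverse send each set $\cO\cap\{v_i=0\}$ into one such set. None of these sets contains another near $x$, so their germs at $x$ are independent of the chart up to order. They are the \emph{local faces} at $x$.

The following change of coordinates is essentially that of \cite[Lem.~2.3]{Fil}. We need it at points that are not smooth, and also in boundary directions.

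\begin{lem}\label{lem:normalform} {\bf (Normal form)}
Let $P$ be $\R^n$ or $[0,\infty)^n$, let $C$ be a partial quadrant, and let $U\subset P\times C$ be open. Let $F:U\to P$ be sc-smooth and $C^1$ on level $0$. If $P=[0,\infty)^n$, assume that $F_i(a,c)=0$ exactly when $a_i=0$. Suppose that $\partial_aF(x)$ is invertible at some $x\in U$. Then
\[
\Xi(a,c):=(F(a,c),c)
\]
restricts to a sc-diffeomorphism between open neighborhoods of $x$ and $\Xi(x)$ in $P\times C$. It preserves $d$ and is a $C^1$-diffeomorphism on level $0$.
\end{lem}

\begin{proof}
On level $0$ the map $\Xi$ is $C^1$, preserves $d$, and has invertible derivative at $x$. A $C^1$ map between open subsets of quadrants in Banach spaces that sends boundary to boundary is a local diffeomorphism wherever its derivative is invertible \cite[Thm.~2.2.4]{MO}. So $\Xi$ has a local $C^1$ inverse $(p,c)\mapsto(\alpha(p,c),c)$.

Since $\alpha$ is $C^1$ on level $0$ and has a finite dimensional target, it is sc$^1$. Differentiating $F(\alpha(p,c),c)=p$ gives
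\[
D_{(p,c)}\alpha(\dot p,\dot c)=(\partial_aF(y))^{-1}\big(\dot p-D_yF(0,\dot c)\big),\qquad y=(\alpha(p,c),c).
\]
The right side is a sc-smooth function of $y\in U^1$ and $(\dot p,\dot c)$. Hence if $\alpha$ is sc$^k$, then $T\alpha$ is sc$^k$, that is, $\alpha$ is sc$^{k+1}$. By induction $\alpha$ is sc-smooth.
\end{proof}

\section{Constraints as fillings: the local picture}\label{sec:local}

\subsection{Sc-Fredholm germs}

Consider a tame strong bundle chart centered at a smooth point. It is given by a bundle retraction $(y,\xi)\mapsto(r(y),\Gamma(y)\xi)$ of $U\lhd\F$ with $0\in\cO=r(U)$. For $y\in\cO$, the operator $\Gamma(y)$ is a projection onto the fiber over $y$. We identify sections with their principal parts.

\begin{dfn}[{\cite[Defs.~3.5--3.8]{HWZ}}]\label{dfn:fredholm}
A {\bf filling} of a sc-smooth section $\s:\cO\to\F$ is a sc-smooth germ $h:U\to\F$ at $0$ such that, near $0$:
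\begin{itemize}
\item[(i)] $h=\s$ on $\cO$;
\item[(ii)] if $h(y)=\Gamma(r(y))h(y)$, then $y\in\cO$;
\item[(iii)] the linearization at $0$ of $y\mapsto(1-\Gamma(r(y)))h(y)$ restricts to a sc-isomorphism $\ker D_0r\to\ker\Gamma(0)$.
\end{itemize}
The section is a {\bf sc-Fredholm germ} if it has a filling $h$ for which the following exist: a sc$^+$-section $\mathfrak s$ of $U\lhd\F$ with $\mathfrak s(0)=h(0)$, a quadrant $Q$, an open set $\hat U\subset Q\times\W$, and a strong bundle isomorphism
\[
U\lhd\F\to\hat U\lhd(\R^{k}\times\W),\qquad(y,\xi)\mapsto(\psi(y),A(y)\xi),\qquad\psi(0)=0,
\]
such that $b=(A(h-\mathfrak s))\circ\psi^{-1}$ is a {\bf basic germ}. This means that the $\W$-component of $b$ is $w-B(q,w)$, where for all $m\geq0$ and $\epsilon>0$ we have
\begin{equation}\label{eq:contraction}
\|B(q,w)-B(q,w')\|_m\leq\epsilon\|w-w'\|_m
\end{equation}
whenever $(q,w)$ and $(q,w')$ are close enough to $0$ on level $m$. The {\bf index} is $\dim Q-k$.

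A {\bf sc-Fredholm section} is a sc-smooth section that is a sc-Fredholm germ in some chart at each smooth point, and is regularizing: if $x\in\cB_m$ and $\s(x)\in\cE_{m,m+1}$, then $x\in\cB_{m+1}$.
\end{dfn}

As in \cite{HWZ}, the retractions and the bundle isomorphism are defined on open sets, while $h$ need only be a germ. By the product rule, the operator in (iii) is
\begin{equation}\label{eq:operator}
(1-\Gamma(0))\,D_0h:\ \ker D_0r\to\ker\Gamma(0).
\end{equation}
A section is \emph{tame} in the sense of \cite[Defs.~3.7, 5.4]{Fil} if the charts can be chosen so that $\psi$ is the product of the identity of $[0,\infty)^s$ with a linear map.

\begin{lem}\label{lem:normalize}
After a change of chart, every sc-Fredholm germ satisfies Definition~\ref{dfn:fredholm} with $U\subset Q\times\W$ and $\psi=\mathrm{id}$. In particular, every sc-Fredholm section is tame.
\end{lem}

\begin{proof}
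Compose the bundle chart with $\psi\times\mathrm{id}_\F$. The new retraction $\hat r=\psi r\psi^{-1}$ preserves $d$ by (F2), so it is tame by Lemma~\ref{lem:tame}. Replace $\Gamma,h,\mathfrak s,A$ by their compositions with $\psi^{-1}$. Conditions (i) and (ii) are unchanged, and (iii) persists because $D_0\psi$ maps $\ker D_0r$ onto $\ker D_0\hat r$. The basic germ is the same as before.
\end{proof}

We call such a chart \emph{normalized}. The $1$-shift of a normalized chart is normalized, with the same index. We do not absorb the fiber map $A$ into the chart, since doing so need not preserve (ii).

\subsection{Appending a constraint to a filling}

The next lemma is the core of the paper. Theorems~\ref{thm:restrict} and \ref{thm:main} use only the case $Q'=Q$ and $\kappa=\mathrm{id}$.

\begin{lem}\label{lem:filling}
Let $\s$ be a sc-Fredholm germ in a normalized chart, with notation as above. Let $Q'$ be a quadrant and $U'\subset Q'\times\W$ an open neighborhood of $0$. Suppose we are given
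\begin{itemize}
\item a map $\kappa:U'\to U$ of the form $\kappa(q',w)=(\kappa_0(q'),w)$, with $\kappa_0$ smooth and $\kappa_0(0)=0$,
\item a tame sc-retraction $r':U'\to U'$ with image $\cO'\ni0$,
\item a sc-smooth map $G:U'\to\R^n$,
\end{itemize}
which satisfy the following conditions:
\begin{itemize}
\item[(a)] $\cO'=G^{-1}(0)\cap\kappa^{-1}(\cO)$;
\item[(b)] $\kappa\circ r'=r\circ\kappa$ on $G^{-1}(0)$;
\item[(c)] $D_0G$ is surjective, and on every level $D_0\kappa$ maps $\ker D_0G\cap\ker D_0r'$ bijectively onto $\ker D_0r$.
\end{itemize}
Then $\s\circ\kappa$ is a sc-Fredholm germ of the pullback bundle over $\cO'$, with index
\[
\ind(\s)+\dim Q'-\dim Q-n .
\]
\end{lem}

\begin{proof}
For $z\in U'$ let $\Gamma'(z):=\Gamma(\kappa(r'(z)))\oplus0$, acting on $\F\times\R^n$. Together with $r'$ this defines a tame strong bundle retraction of $U'\lhd(\F\times\R^n)$. Its image is identified with the pullback bundle by $\xi\mapsto(\xi,0)$. In this chart the section is $(\s\circ\kappa,0)$. We claim that it has the filling
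\[
h':=(h\circ\kappa,\,G):\ U'\to\F\times\R^n .
\]

Condition (i) follows from (a). For (ii), suppose that $h'(z)=\Gamma'(r'(z))h'(z)$. The second component of this equation says $G(z)=0$. By (b), the first component then reads
\[
h(\kappa(z))=\Gamma\big(r(\kappa(z))\big)\,h(\kappa(z)).
\]
Condition (ii) for $h$ gives $\kappa(z)\in\cO$, so $z\in\cO'$ by (a).

For (iii), by \eqref{eq:operator} we must consider the sc-operator
\[
\ker D_0r'\to\ker\Gamma(0)\times\R^n,\qquad
\zeta\mapsto\big((1-\Gamma(0))\,D_0h\,D_0\kappa\,\zeta,\ D_0G\,\zeta\big).
\]
Since $G\circ r'=0$, we have $D_0G=D_0G\circ(1-D_0r')$. Smooth vectors are dense, so the second component maps every level of $\ker D_0r'$ onto $\R^n$. On the kernel of the second component, the first component is a levelwise bijection onto $\ker\Gamma(0)$, by (c) and by (iii) for $h$. The operator is therefore bijective on every level, and it is a sc-isomorphism by the open mapping theorem. This proves the claim.

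Now take the sc$^+$-section $\mathfrak s':=(\mathfrak s\circ\kappa,0)$ and the fiber isomorphism $A':=(A\circ\kappa)\oplus\mathrm{id}_{\R^n}$. We have $\mathfrak s'(0)=h'(0)$ because $G(0)=0$, and
\[
A'(h'-\mathfrak s')=(b\circ\kappa,\,G).
\]
Reorder the target as $\R^{k+n}\times\W$. The $\W$-component of this germ is $w-B(\kappa_0(q'),w)$. It satisfies \eqref{eq:contraction} because $\kappa_0(q')\to0$ as $q'\to0$. So the germ is basic, and its index is $\dim Q'-k-n$.
\end{proof}

\section{Restricting sc-Fredholm sections to transverse constraints}\label{sec:global}

\subsection{Restriction to slices}

\begin{dfn}[{\cite[Defs.~3.2, 5.6, 5.7]{Fil}}]\label{dfn:slice}
A tame chart is {\bf $\R^n$-sliced} if its retraction $\hat r$ is defined on an open subset of $\R^n\times C$, with $C$ a partial quadrant, and preserves the $\R^n$-coordinate. A subset $\tB\subset\cB$ is a {\bf slice} if each of its points lies in a sliced chart in which $\tB$ is the zero set of the $\R^n$-coordinate. The integer $n$ is the {\bf codimension} there.
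\end{dfn}

The restrictions of the retractions $\hat r$ to $\{0\}\times C$ preserve $d$. They provide induced tame charts on $\tB$, and $d_{\tB}=d_\cB$ by (F2). This recovers the tame $M$-polyfold structure of \cite[Thm.~5.8(I)]{Fil}.

\begin{proof}[Proof of Theorem~\ref{thm:restrict}]
\underline{Proof of (I)}: Let $x\in\tB$. Choose a sliced chart around $x$ with retraction $\hat r$, and a strong bundle chart around $x$ with data $(r,\Gamma)$. Let $\tau$ be the transition map from the first base chart to the second. Then
\[
(z,\xi)\mapsto\big(\hat r(z),\ \Gamma(\tau(\hat r(z)))\,\xi\big)
\]
is a strong bundle retraction that covers $\hat r$ and defines a compatible chart for $\cE$. Its restriction to $z\in\{0\}\times C$ is a tame strong bundle chart for $\cE|_{\tB}$.

\underline{Proof of (II)}: The restriction $\tilde\s$ is sc-smooth and regularizing because $\s$ is. Let $x\in\tB_\infty$. We show that $\tilde\s$ is a sc-Fredholm germ at $x$, using only that $\s$ is one.

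In a sliced chart around $x$ define
\[
\phi(p,c):=p\in\R^n,\qquad\pi(p,c):=\hat r(0,c),
\]
and regard these as sc-smooth maps on a neighborhood of $x$ in $\cB$. There $\pi$ is a retraction onto $\tB=\phi^{-1}(0)$ that preserves $d_\cB$. Since $D_x\hat r$ preserves the $\R^n$-coordinate, $D_x\phi:T_x\cB\to\R^n$ is surjective. A vector in its kernel has the form $(0,\dot c)$ and is fixed by $D_x\hat r$, hence by $D_x\pi$. Therefore
\begin{equation}\label{eq:kernels}
\ker D_x\phi\cap\ker D_x\pi=0\quad\text{in }T_x\cB .
\end{equation}

Now pass to a normalized chart for $\s$ at $x$, with retraction $r$. This chart need have no relation to the sliced one. Near $0$ put
\[
\kappa:=\mathrm{id},\qquad r':=\pi\circ r,\qquad G:=\phi\circ r .
\]
The map $r'$ is a retraction onto $\cO\cap\phi^{-1}(0)=\cO\cap G^{-1}(0)$. It preserves $d$ by (F2), so it is tame by Lemma~\ref{lem:tame}. It thus gives an induced tame chart on $\tB$, and condition (a) of Lemma~\ref{lem:filling} holds. If $G(z)=0$, then $\pi$ fixes $r(z)$, which is (b). Finally, $D_0G$ is surjective, and \eqref{eq:kernels} gives $\ker D_0G\cap\ker D_0r'=\ker D_0r$, which is (c). By Lemma~\ref{lem:filling}, $\tilde\s$ is a sc-Fredholm germ at $x$ of index $\ind_x(\s)-n$.
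\end{proof}

\subsection{Transverse preimages}

The following is a version of \cite[Lem.~4.2(I)]{Fil} in which the base point need not be smooth.

\begin{lem}\label{lem:slicecoordinates}
Let $r:U\to U$ be a tame sc-retraction onto $\cO$, and let $\phi:\cO\to\R^n$ be sc-smooth. Assume that $F:=\phi\circ r$ is $C^1$ on level $0$, and that its derivative at some $x\in\cO$ maps $\E_x$ onto $\R^n$. Then $x$ lies in a $\R^n$-sliced chart in which $\phi$ is the $\R^n$-coordinate. Moreover, the derivative of $F$ at each $y$ near $x$ maps $\E_y$ onto $\R^n$.
\end{lem}

\begin{proof}
Adapt the chart to $x$. Since $E_\infty$ is dense, there is a subspace $L\subset E_\infty$ that the derivative of $F$ at $x$ maps isomorphically onto $\R^n$. The same then holds at nearby points $y$, and $L\subset\E_y$. This proves the last claim.

A finite dimensional subspace of $E_\infty$ has a sc-complement $\mathbb K$ \cite[Prop.~1.1]{HWZ}. Apply Lemma~\ref{lem:normalform} with $P=L\cong\R^n$ and $C=[0,\infty)^s\times\mathbb K$, and set $\hat r:=\Xi\circ r\circ\Xi^{-1}$. This retraction preserves $d$, so it is tame. It preserves the $\R^n$-coordinate because $F\circ r=F$. Hence $\Xi|_\cO$ is the required chart.
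\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\underline{Proof of (I)}: Let $x\in\tB$. Near $f(x)$ write $N=\gamma^{-1}(0)$ for a submersion $\gamma$ to $\R^n$. Choose a tame chart $\cO=r(U)$ around $x$ and put $\phi:=\gamma\circ f$. By (F1), the map $\phi\circ r$ is $C^1$ on $U_1$, which is level $0$ of $U^1$. By Lemma~\ref{lem:tame} and the definition of $\tB$,
\[
D_x(\phi\circ r)(\E_x)=D_x\phi(T^R_x\cB)=\R^n .
\]
By density, the level $1$ vectors of $\E_x$ have the same image. So Lemma~\ref{lem:slicecoordinates} applies to $\cO^1$. It gives a sliced chart of $\cB^1$ around $x$ in which $f^{-1}(N)$ is the zero set of the $\R^n$-coordinate. It also shows that all points of $f^{-1}(N)\cap\cB_1$ near $x$ belong to $\tB$.

\underline{Proof of (II)}: The $1$-shift of $\s$ is sc-Fredholm with the same index. Apply Theorem~\ref{thm:restrict} to it and to the slice $\tB\subset\cB^1$.

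\underline{Proof of (III)}: By (F3), the set $\s^{-1}(0)$ is compact in $\cB_1$. The set $\tilde\s^{-1}(0)=\s^{-1}(0)\cap f^{-1}(N)$ is closed in it.
\end{proof}

\subsection{Example: the level shift is necessary}

Failures of the implicit function theorem for infinite dimensional targets were found in \cite{FZW}. Like those examples, ours rests on functionals that are small on level $1$ but not on level $0$.

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
\underline{Proof of (I)}: The restriction map $E_0^*\to E_1^*$ is the adjoint of a compact operator, so it is compact. As $E_0^*$ is infinite dimensional, this map is not bounded below. After rescaling, we find nonzero functionals $\lambda_k\in E_0^*$ with
\[
\|\lambda_k\|_{E_0^*}\to\infty\qquad\text{and}\qquad\|\lambda_k\|_{E_1^*}\to0 .
\]
Choose a smooth function $\beta:\R\to[0,3]$ supported in $(1,2)$ with $\beta(3/2)=3$. Choose a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$, $\chi'>0$ on $(1,\infty)$, and $\chi(2)=1/2$. Define
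\[
f(t,e):=t-\sum_{k\geq1}4^{-k}\,\beta(4^kt)\,\chi(\lambda_k(e)).
\]

The series converges uniformly, so $f$ is continuous on level $0$. On a bounded subset of $\R\times E_1$ we have $|\lambda_k(e)|\leq1$ for all large $k$. There $f$ agrees with a finite partial sum, which is $C^\infty$ on $\R\times E_0$ and hence sc-smooth. Apart from continuity on level $0$, the conditions defining sc-smoothness concern only base points of level at least $1$, and are local in the topology of level $1$. So $f$ is sc-smooth.

Let $(t,e)\in\R\times E_1$. At most one $k$ satisfies $4^kt\in(1,2)$. If $\beta(4^kt)\chi(\lambda_k(e))>0$ for this $k$, then $\partial_ef$ is a nonzero multiple of $\lambda_k$. Otherwise $\beta'(4^kt)\chi(\lambda_k(e))=0$ for all $k$, because $\beta'$ vanishes wherever $\beta$ does, and then $\partial_tf=1$. In both cases $D_{(t,e)}f\neq0$.

Since $\|\lambda_k\|_{E_0^*}\to\infty$ and $E_\infty$ is dense, there are $e_k\in E_\infty$ with $\lambda_k(e_k)=2$ and $\|e_k\|_0\to0$. The points $z_k:=(\tfrac32\cdot4^{-k},e_k)$ are smooth zeros of $f$, and on level $0$ they converge to the smooth zero $(0,0)$. On the hyperplane $t=\tfrac34\cdot4^{-k}$ we have $f=t\neq0$, and this hyperplane separates $z_k$ from $(0,0)$. So if $S\subset f^{-1}(0)$ contains all smooth zeros, then $(0,0)$ has no connected neighborhood in $S$. But every point of an $M$-polyfold has a connected neighborhood, namely the image of a ball under the retraction of a chart.

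\underline{Proof of (II)}: Let $x\in f^{-1}(N)$ and define $\phi=\gamma\circ f$ as in the proof of Theorem~\ref{thm:main}. By hypothesis, Lemma~\ref{lem:slicecoordinates} applies at $x$ to the unshifted chart.
\end{proof}

\subsection{Sub-$M$-polyfolds of constant codimension}

A \emph{sub-$M$-polyfold} $\cA\subset\cB$ is a subset that is locally the image of a sc-smooth retraction of an open subset of $\cB$ \cite[Def.~2.12]{HWZ}. It does not come with defining equations. We can produce them when the model spaces satisfy an interpolation inequality
\begin{equation}\label{eq:interpolation}
\|\xi\|_1^2\leq M\,\|\xi\|_0\,\|\xi\|_2 .
\end{equation}
This holds, for instance, for the Sobolev scale $(H^{k+m})_{m\geq0}$ on a closed manifold. The following complement to Theorem~\ref{thm:restrict} is not used later.

\begin{prp}\label{prp:sub}
Let $\cB$ have an atlas of tame charts whose sc-Banach spaces satisfy \eqref{eq:interpolation}. Let $\cA\subset\cB$ be a sub-$M$-polyfold such that, for all $x\in\cA_2$,
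\[
\dim(T_x\cB/T_x\cA)=n\qquad\text{and}\qquad T_x\cA+T^R_x\cB=T_x\cB .
\]
Then $\cA^2$ is a slice of $\cB^2$ of codimension $n$. Hence the $2$-shift of every sc-Fredholm section restricts to a sc-Fredholm section over $\cA^2$, with index lowered by $n$.
\end{prp}

\begin{proof}
Work in a chart $\cO=r(U)$ around $x_0\in\cA_2$. Let $\pi$ be a local retraction onto $\cA$, and put $H:=r-\pi\circ r$. For $x\in\cA_2$, the operator $D_xH=(1-D_x\pi)D_xr$ kills $T_x\cA$ and has an $n$-dimensional image. Choose a linear map $\lambda$ to $\R^n$, bounded on level $0$, that is an isomorphism on the image of $D_{x_0}H$. Then $\phi:=\lambda\circ H|_\cO$ is sc-smooth, vanishes on $\cA$, and satisfies $D_{x_0}\phi(T^R_{x_0}\cB)=\R^n$. By Lemma~\ref{lem:slicecoordinates} for $\cO^2$, it suffices to show that every zero $y\in\cO_2$ of $\phi$ near $x_0$ lies in $\cA$. Here nearness refers to level $2$, and the constants $M_i$ below are independent of $y$.

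Choose $e_1,\dots,e_n$ so that the $D_{x_0}H(e_i)$ are linearly independent. For $x\in\cA_2$ near $x_0$ the vectors $D_xH(e_i)$ are close to these, so they form a basis of the image of $D_xH$. Consequently $\|\eta\|_0\leq M_1|\lambda(\eta)|$ for all $\eta$ in this image.

Let $x:=\pi(y)$ and $\xi:=y-x$. Then $H(x)=0$, $H(y)=\xi$, and $\lambda(\xi)=0$. Since $H$ is sc$^2$, its second derivative $D^2_zH(\xi,\xi')$ is jointly continuous into level $0$, for $z$ on level $2$ and $\xi,\xi'$ on level $1$. So Taylor's formula gives
\[
\|\xi-D_xH(\xi)\|_0\leq M_2\|\xi\|_1^2 .
\]
Applying $\lambda$ yields $|\lambda(D_xH(\xi))|\leq M_3\|\xi\|_1^2$. Combining these estimates with \eqref{eq:interpolation}, we obtain
\[
\|\xi\|_0\leq M_4\|\xi\|_1^2\leq M_5\|\xi\|_0\|\xi\|_2 .
\]
For $y$ near $x_0$ we have $M_5\|\xi\|_2<1$. Thus $\xi=0$ and $y\in\cA$.
\end{proof}

We do not know whether the last sentence of Proposition~\ref{prp:sub} holds without \eqref{eq:interpolation}.

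\section{Handling corners in the target}\label{sec:corners}

An equation between boundary coordinates, such as $v_1=v_2$ in $[0,\infty)^2$, does not define a tame retract of the ambient quadrant. We replace it by an equation for the logarithm of the ratio of the two sides, which is an interior variable. This changes only the finite dimensional parameters of the basic germ, as Lemma~\ref{lem:filling} allows.

\begin{proof}[Proof of Theorem~\ref{thm:corners}]
Fix a point $(x,\nu_0)\in\cZ$. Identify $N$ locally with a quadrant so that $\nu_0=0$, and identify $Y$ locally with $[0,\infty)^l\times\R^n$ so that $f(x)=0$. Write $f=(f',f'')$ and $g=(g',g'')$ accordingly.

Choose a tame chart $\cO=r(U)$ adapted to $x$. If $x$ is smooth and a section $\s$ is given, choose a normalized chart for $\s$. Put $(F',F''):=f\circ r$. By boundary regularity and Lemma~\ref{lem:tame}, we can write the points of $U$ as $(a,c)\in[0,\infty)^l\times C$ in such a way that $F'_i$ vanishes exactly where $a_i$ does. The matrix $\partial_aF'(x)$ is then diagonal with positive entries. We rescale the coordinates of $Y$ to make it the identity.

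From now on we work near $x$ in $U^1$. By (F1) and Lemma~\ref{lem:normalform}, the map $\Xi(a,c)=(F'(a,c),c)$ is a local sc-diffeomorphism of $U^1$ and a local $C^1$-diffeomorphism of $U_1$. It fixes the points with $a=0$.

\underline{Step 1: the boundary equations.} We have $F'_i=a_iu_i$, where
\[
u_i(a,c):=\int_0^1\frac{\partial F'_i}{\partial a_i}(a_1,\dots,ta_i,\dots,a_l,c)\,dt .
\]
The integrand is sc-smooth in $t\in[0,1]$ and $(a,c)\in U^1$. Differentiation under the integral sign shows that $u_i$ is sc-smooth on $U^1$ near $x$. Also $u_i(x)=1$, so $\log u:=(\log u_1,\dots,\log u_l)$ is defined near $x$.

For $z=(\nu,\theta,c)\in N\times\R^l\times C^1$ near $z_0:=(0,0,c(x))$, set
\begin{align*}
\kappa(z)&:=\big(e^{\theta_1}g'_1(\nu),\dots,e^{\theta_l}g'_l(\nu),\,c\big),\\
j(z)&:=\Xi^{-1}(g'(\nu),c),\\
G(z)&:=\theta+\log u(\kappa(z)).
\end{align*}
In the other direction, set $\iota((a,c),\nu):=(\nu,-\log u(a,c),c)$. All these maps are sc-smooth. Let
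\[
S:=\{(p,\nu)\in U^1\times N\mid F'(p)=g'(\nu)\}.
\]
Substituting $F'_i=a_iu_i$ shows that, near the base points, $\iota$ maps $S$ homeomorphically onto $G^{-1}(0)$, with inverse $z\mapsto(\kappa(z),\nu)$. In particular $\Xi(\kappa(z))=(g'(\nu),c)$ whenever $G(z)=0$, so
\begin{equation}\label{eq:jkappa}
j=\kappa\quad\text{on }G^{-1}(0).
\end{equation}

Define $r'(z):=\iota\big(r(j(z)),\nu\big)$. We have $(j(z),\nu)\in S$ and $F'\circ r=F'$, so $(r(j(z)),\nu)\in S$. Hence
\begin{equation}\label{eq:rprime}
G\circ r'=0\qquad\text{and}\qquad\kappa\circ r'=r\circ j .
\end{equation}
Thus $r'$ takes values in $\cO':=G^{-1}(0)\cap\kappa^{-1}(\cO^1)$, and it fixes $\cO'$ by \eqref{eq:jkappa}. So $r'$ is a retraction onto $\cO'$. It preserves $\nu$, and by Lemma~\ref{lem:tame} it preserves the set of vanishing boundary coordinates of $c$. It is therefore tame. We conclude that $\iota$ is an induced tame chart, with image $\cO'$, on
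\[
\cZ':=\{(p,\nu)\in\cO^1\times N\mid f'(p)=g'(\nu)\}
\]
near $(x,0)$. The degeneracy index at this point is $d_N(0)+d_\cB(x)-l$.

\underline{Step 2: the sc-Fredholm property over $\cZ'$.} Suppose that $x=0$ is smooth and the chart is normalized. Then $C=Q''\times\W$ for a quadrant $Q''$, and $Q=[0,\infty)^l\times Q''$. The map $\kappa$ has the form required in Lemma~\ref{lem:filling}, with $Q'=N\times\R^l\times Q''$. Condition (a) is the definition of $\cO'$, and (b) follows from \eqref{eq:jkappa} and \eqref{eq:rprime}.

To verify (c), note that $g'(0)=0$. So on the set $\{\nu=0\}$ we have
\[
\kappa(z)=j(z)=(0,c),\qquad G(z)=\theta+\log u(0,c),\qquad r'(z)=\iota(r(0,c),0).
\]
In particular $D_0G$ is surjective. Since $r'$ preserves $\nu$, every vector in $\ker D_0r'$ has the form $\zeta=(0,\dot\theta,\dot c)$. For a vector of this form, the formula for $r'$ and \eqref{eq:rprime} show that $D_0r'(\zeta)=0$ if and only if $D_0r(0,\dot c)=0$. The equation $D_0G(\zeta)=0$ has exactly one solution $\dot\theta$ for each $\dot c$. Finally, $D_0\kappa(\zeta)=(0,\dot c)$, and every vector of $\ker D_0r$ has this form by Lemma~\ref{lem:tame}. This proves (c).

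By Lemma~\ref{lem:filling}, the pullback of $\s$ to $\cZ'$ is a sc-Fredholm germ at $(x,0)$, of index $\ind_x(\s)+\dim N-l$.

\underline{Step 3: the interior equations.} We again allow $x$ to be any point of level $1$. Near $(x,0)$, the fiber product is the zero set of $\phi:=f''-g''$ on $\cZ'$. In the chart of Step~1,
\[
\phi\circ r'(z)=F''(j(z))-g''(\nu),
\]
which is $C^1$ on level $0$ of that chart. Let $\zeta=(\dot\nu,\dot\theta,\dot c)$ be tangent to the corner stratum at $z_0$. Each $g'_i$ is nonnegative and vanishes at $0$, so $D_0g'(\dot\nu)=0$. Hence the derivative of $\phi\circ r'$ at $z_0$ sends $\zeta$ to
\[
D_xF''(0,\dot c)-D_0g''(\dot\nu).
\]
These vectors fill $\R^n$, by \eqref{eq:transverse} and density. Lemma~\ref{lem:slicecoordinates} now applies with no further shift. It shows that near $(x,0)$ the fiber product is a slice of $\cZ'$ of codimension $n$. This gives an induced tame chart with the degeneracy index claimed in (I).

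If $x$ is smooth, Step~2 and the proof of Theorem~\ref{thm:restrict}(II) show that the pullback of $\s$ to this slice is a sc-Fredholm germ of index $\ind_x(\s)+\dim N-l-n$. The pullback is sc-smooth and regularizing because $\s$ is. Since $l+n=\dim Y$, only the openness of $\cZ$ remains to be proved.

\underline{Step 4: openness.} Let $F=(F',F'')$. A nonnegative function has zero derivative along the stratum at each of its zeros. So at every point of the fiber product, the left side of \eqref{eq:transverse} is contained in the right side.

Choose an $n$-dimensional subspace $L\subset\E_x\times T^R_0N$ that $DF-Dg$ maps onto $\{0\}\times\R^n$ at $(x,0)$. Let $\R^l$ denote the $a$-directions. Then $DF-Dg$ is injective on $\R^l\oplus L$ at $(x,0)$, hence at all nearby points of $U_1\times N$. Let $(p,\nu)$ be a nearby point of the fiber product, and let $I=\{i\mid a_i(p)>0\}$. The subspace $\R^I\oplus L$ lies in $\E_p\times T^R_\nu N$, and its dimension is $|I|+n=\dim T^R_{f(p)}Y$. So \eqref{eq:transverse} holds at $(p,\nu)$.
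\end{proof}

\section{Isotropy and fiber products: the ep-groupoid case}\label{sec:groupoids}

A tame ep-groupoid $\cX=(X,\mathbf X)$ is a groupoid whose objects $X$ and morphisms $\mathbf X$ form tame $M$-polyfolds \cite[Defs.~7.3, 7.6]{HWZ}. Its structure maps are sc-smooth, and the source and target maps $\src,\tgt$ are surjective local sc-diffeomorphisms. It is also \emph{proper}: every object has an open neighborhood $V$ such that $\tgt:\src^{-1}(\overline V)\to X$ is a proper map. A sc-Fredholm section functor is a sc-Fredholm section over $X$ that is equivariant for the action of the morphisms on the bundle \cite[Def.~8.7]{HWZ}. Vertical bars denote orbit spaces. We represent orbifolds with corners by ep-groupoids whose object and morphism spaces are finite dimensional manifolds with corners.

Let $\cY=(Y,\mathbf Y)$ and $\cN=(N,\mathbf N)$ be two such orbifolds. Let $g:\cN\to\cY$ be a smooth functor, and let $f:\cX\to\cY$ be a sc-smooth functor that is boundary regular on objects. The space
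\[
\hat N:=\{(\gamma,\nu)\in\mathbf Y\times N\mid\tgt(\gamma)=g(\nu)\}
\]
is a manifold with corners for which the projection to $N$ is a local diffeomorphism. Put $\hat g(\gamma,\nu):=\src(\gamma)$. Let $Z\subset X_1\times_Y\hat N$ be the set that Theorem~\ref{thm:corners} associates to $f$ and $\hat g$. Its points are triples $(x,\gamma,\nu)$ with $\gamma:f(x)\to g(\nu)$. As usual for a fiber product of groupoids, a pair of morphisms $\alpha:x\to x'$ and $\beta:\nu\to\nu'$ defines a morphism
\begin{equation}\label{eq:morphism}
(x,\gamma,\nu)\longrightarrow\big(x',\ g(\beta)\,\gamma\,f(\alpha)^{-1},\ \nu'\big).
\end{equation}

\begin{cor}\label{cor:groupoid}
In this situation the following hold.
\begin{itemize}
\item[(I)] The set $Z$ is invariant under the morphisms \eqref{eq:morphism}, and with them it forms a tame ep-groupoid.
\item[(II)] The $1$-shift of every sc-Fredholm section functor $\s$ over $\cX$ pulls back to a sc-Fredholm section functor $\tilde\s$ over $Z$, of index $\ind(\s)+\dim N-\dim Y$.
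\item[(III)] Suppose that $|\s^{-1}(0)|$ is compact, that $|g|$ is proper, and that $Z$ contains every point of $X_1\times_Y\hat N$ lying over $\s^{-1}(0)$. Then $|\tilde\s^{-1}(0)|$ is compact.
\end{itemize}
\end{cor}

\begin{proof}
\underline{Proof of (I)}: Extend $\alpha$, $\beta$, and $f(\alpha)$ to local sections of the source maps of $\cX$, $\cN$, and $\cY$. Then \eqref{eq:morphism} extends to a product of a local sc-diffeomorphism of $X$ and a local diffeomorphism of $\hat N$. Through $f$ and $\hat g$, both cover the local diffeomorphism of $Y$ determined by $f(\alpha)$. So the extension preserves the fiber product and condition \eqref{eq:transverse}. Hence $Z$ is invariant, and the extension restricts to a local sc-diffeomorphism of $Z$.

The morphisms form a subspace of $Z\times\mathbf X_1\times\mathbf N$. Its source map is a local homeomorphism to $Z$, being a pullback of $\src\times\src$. We use it to define tame charts. In these charts, each structure map is either the identity or one of the local sc-diffeomorphisms just constructed.

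For properness at $(x,\gamma,\nu)$, take neighborhoods of $x$ and $\nu$ as in the properness conditions for $\cX^1$ and $\cN$. Let $V\subset Z$ be the preimage of their product. Consider a sequence of morphisms $(\alpha_i,\beta_i)$ with sources in $\overline V$ and with targets converging in $Z$. After passing to a subsequence, $\alpha_i$ and $\beta_i$ converge. The sources then converge by \eqref{eq:morphism}, and their limit lies in $Z$ by invariance. All spaces involved are metrizable, so this proves properness.

\underline{Proof of (II)}: Let $(\alpha,\beta)$ act on the pullback bundle as $\alpha$ does. Then $\tilde\s$ is a section functor, and Theorem~\ref{thm:corners}(II) applies to it.

\underline{Proof of (III)}: Quotient maps to orbit spaces are open. By (F3), there is therefore a set $K\subset\s^{-1}(0)$, compact in $X_1$, that meets every orbit of zeros. Likewise, some compact $K'\subset N$ meets every orbit in the compact set $|g|^{-1}(|f(K)|)$. By properness of $\cY$, the morphisms from $f(K)$ to $g(K')$ form a compact set. So the triples $(x,\gamma,\nu)$ with $x\in K$ and $\nu\in K'$ form a compact subset of $\tilde\s^{-1}(0)$, and it meets every orbit of zeros.
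\end{proof}

If $\cY$ is a manifold and $\cN$ is a submanifold, both without boundary, then $Z$ is the full subcategory of $\cX^1$ on the set described in Theorem~\ref{thm:main}. In this case we obtain the constrained section functor of \cite[Cor.~6.8]{Fil} without the tameness and compatibility hypotheses. The next corollary does the same for the fiber products of \cite[Cor.~7.3]{Fil}, and it allows an orbifold with corners as the base.

\begin{cor}\label{cor:fiber} {\bf (Fiber products)}
For $i=1,2$, let $\s_i$ be a sc-Fredholm section functor over a tame ep-groupoid $\cX_{(i)}$, and let $f_i:\cX_{(i)}\to\cY$ be a boundary regular sc-smooth functor to an orbifold with corners. Let $Z$ be the part of the fiber product of $\cX_{(1)}^1$ and $\cX_{(2)}^1$ over $\cY$ on which the images of the two reduced tangent spaces span $T^RY$. Then $Z$ is a tame ep-groupoid, and $\s_1\times\s_2$ induces a sc-Fredholm section functor over $Z$ of index
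\[
\ind(\s_1)+\ind(\s_2)-\dim Y .
\]
If both $|\s_i^{-1}(0)|$ are compact and $Z$ contains all points of the fiber product that lie over pairs of zeros, then the zero set of this functor has compact orbit space.
\end{cor}

\begin{proof}
The $\s_i$ are tame by Lemma~\ref{lem:normalize}. By \cite[Lem.~7.2]{Fil}, a product of tame sc-Fredholm section functors is a sc-Fredholm section functor over the product ep-groupoid, the indices add, and compactness of the orbit spaces of zeros is preserved. The functor $f_1\times f_2$ is boundary regular. Apply Corollary~\ref{cor:groupoid} to it and to the diagonal functor $\cY\to\cY\times\cY$, which is proper on orbit spaces.
\end{proof}

\end{document}
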